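# Two Odd Vertices Make the Mixed Chinese Postman Problem Hard to Solve but Not to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mixed Chinese Postman problem asks for a cheapest closed walk that traverses every edge and every arc of a mixed graph. Since 1973 it has been known to be solvable in polynomial time when all degrees are even. Van Bevern, Niedermeier, Sorge and Weller asked in 2014 whether it is fixed-parameter tractable in the number of odd vertices. We show that it is not, unless P = NP: the problem is NP-hard with exactly two odd vertices, even on planar graphs with unit weights. With two odd vertices it is also W[1]-hard when parameterized by the number of repeated traversals. In contrast, we give a polynomial-time approximation scheme for every fixed number of odd vertices. It handles arbitrary graphs and weights, and it extends to the Windy Postman problem.

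## 1 Introduction

**Mixed Chinese Postman Parameterized by Odd Vertices.** A *mixed graph* has undirected edges and directed arcs, which we collectively call *links*. A *tour* is a closed walk that traverses every link at least once and respects the directions of the arcs. In Mixed Chinese Postman, the input is a strongly connected mixed graph with nonnegative link weights, and the task is to find a tour of minimum weight. This is one of the basic problems of arc routing; see the survey [12].

The problem is polynomial on undirected graphs and on directed graphs [4], but NP-hard on mixed graphs [9]. Edmonds and Johnson [4] found a third tractable case. Call a vertex *odd* if it is incident with an odd number of links. If no vertex is odd, then the problem reduces to minimum-cost flow.

Van Bevern et al. [12] showed that the problem is fixed-parameter tractable (FPT) in the number of edges. They asked the same question for three further parameters: the number of arcs, the treewidth, and the number of odd vertices. Gutin, Jones and Sheng [7] proved that it is FPT in the number of arcs. Gutin, Jones and Wahlström [8] proved that it is W[1]-hard for treewidth, and even for pathwidth. Both papers close by restating the third question. To our knowledge it has remained open, and not even an algorithm for two odd vertices has been found. We show that this first case is already intractable.

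**Theorem 1.** *Mixed Chinese Postman is NP-hard on simple planar mixed graphs with unit weights and exactly two odd vertices.*

The number of odd vertices is always even, so the theorem of Edmonds and Johnson cannot be extended to any positive number of them unless P = NP.

**Mixed Chinese Postman Above the Number of Links.** The *excess* of a tour is its number of traversals minus the number of links. Zaragoza Martínez [14] showed that the weighted version of this quantity is NP-hard to approximate. A tour of excess at most $\ell$ can be found in time $n^{O(\ell)}$, by guessing the repeated links and solving a flow problem. One might hope for an FPT algorithm when both the excess and the number of odd vertices are small. We rule this out as well.

**Theorem 2.** *Deciding whether a simple mixed graph with exactly two odd vertices has a tour of excess at most $\ell$ is W[1]-hard when parameterized by $\ell$.*

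**Approximation With Few Odd Vertices.** In the more general Windy Postman problem, the two directions of an edge may have different costs. Win [13] showed that this problem, too, is polynomial when no vertex is odd. The best published approximation ratio that we know for either problem is $3/2$, due to Raghavachari and Veerasamy [10]. We are not aware of a better ratio for any fixed positive number of odd vertices. We obtain an approximation scheme.

**Theorem 3.** *There are a computable function $f$ and an algorithm that, given $\varepsilon>0$ and an instance $I$ of Windy Postman with $k$ odd vertices, finds a tour of cost at most $1+\varepsilon$ times the optimum in time $|I|^{f(k,\varepsilon)}$.*

Theorem 1 uses unit weights, so it excludes a fully polynomial scheme unless P = NP. Together, the results settle the status of both problems for every fixed even $k$. They are polynomial for $k=0$, and for $k\ge2$ they are strongly NP-hard but admit a polynomial-time approximation scheme.

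### 1.1 Techniques

**Hardness.** If $s$ and $t$ are the only odd vertices, then the repeated links of any tour contain an $(s,t)$-path. We set the budget to the distance between $s$ and $t$, so the tour must repeat one shortest path and nothing else. Our graphs have many shortest paths, and the choice among them encodes a truth assignment or a clique.

The arcs on these paths alternate in direction. Repeating a path therefore creates a deficit of two units at every second vertex and a surplus of two units at the others. The tour can repair this only by changing the directions of undirected edges. We place these edges in *pipes*, each of which carries either zero or two units. Pipes create no odd vertices, so we may add as many as we like, and they can compare choices made far apart on the path.

The pipe gadget, and the use of long paths to forbid repetitions, come from Gutin, Jones and Wahlström [8]. Their reduction has an unbounded number of odd vertices. The new point is that a single path between two odd vertices can make all the choices.

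**The Approximation Scheme.** The natural linear relaxation can be rounded with an additive error of at most $k$ times the diameter. This suffices when the diameter is small compared with the optimum. Otherwise we cut the graph into distance layers at places that an optimal tour crosses only a few times, and we guess these crossings by dynamic programming. Guessing flows on small cuts also appears in [7], and recursion on chains of cuts is used for path TSP by Traub and Vygen [11].

The difficulty is that every cut creates new odd vertices, so the pieces become harder to round. We balance this against the cost of the guessed crossings, on which no error is made. Suppose a piece has at most $p$ odd vertices and crossings in total. We find cuts that raise $p$ by $O(\lambda)$, for some $\lambda\geq 1$, and remove an $\Omega(\varepsilon\lambda/(p\log p))$ fraction of its cost. Since $\sum_p 1/(p\log p)$ diverges, almost all the cost is gone before $p$ exceeds a constant depending on $k$ and $\varepsilon$. We do not know whether the running time can be improved to $f(k,\varepsilon)\cdot|I|^{O(1)}$.

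## 2 Preliminaries

**General Notation.** We write $[r]=\{1,\dots,r\}$. For parameterized complexity, see [2]. Graphs have no loops. A mixed graph is *simple* if any two vertices are joined by at most one link. Planarity refers to the underlying undirected graph.

**Darts and Tours.** A *dart* is a link together with a permitted direction, so an arc has one dart and an edge has two. An instance of Windy Postman is a strongly connected mixed graph with a nonnegative rational cost on every dart. Mixed Chinese Postman is the case in which both darts of each edge have the same cost.

Let $x$ be a nonnegative vector indexed by darts. It *covers* a link if its entries on the darts of that link sum to at least $1$. It is *balanced* at $v$ if its total on the darts leaving $v$ equals its total on the darts entering $v$. By Euler's theorem, an integer vector $x$ counts the traversals of some tour if and only if it covers every link and is balanced at every vertex. We represent tours by such vectors.

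**Lemma 4.** *Let $s$ and $t$ be the only odd vertices of a mixed graph, and let $\ell$ be their distance in the underlying undirected graph. Then any tour of excess at most $\ell$ traverses the links of some shortest $(s,t)$-path of that graph exactly twice, and every other link exactly once.*

*Proof.* Form an undirected multigraph with one copy of a link for each traversal after the first. A tour has an even number of traversals at every vertex, so the odd vertices of this multigraph are exactly $s$ and $t$. Hence it contains an $(s,t)$-path. It has at most $\ell$ edges, so it consists of this path alone, and the path has length $\ell$. ∎

**Flows.** We use the following standard fact [1]. Consider a feasible minimum-cost flow problem with integer demands and bounds, whose arc costs are nonnegative, convex and piecewise linear with integer breakpoints. It has an integer optimal solution, and one can be found in polynomial time.

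## 3 Hardness With Two Odd Vertices

Both of our reductions pass through an auxiliary problem, Route Selection. An instance consists of the following.

- There are *junctions* $z_0,\dots,z_r$. For each *stage* $i\in[r]$, there is a nonempty set of paths from $z_{i-1}$ to $z_i$, called *routes*, all of the same even length $\ell_i\geq 2$. The internal vertices of a route lie on no other route.
- The vertices of a route are alternately *valleys* and *peaks*, starting and ending with a valley. Each edge of a route is directed from its peak to its valley and is called a *slope*.
- There may be further vertices, called *hubs*. There is also a multiset of ordered pairs of distinct vertices, called *pipes*. Every hub is joined by a pipe to a vertex of some route.

A *selection* is a path $P$ from $z_0$ to $z_r$ obtained by choosing one route in each stage. All selections have the same length $\ell=\sum_i\ell_i$, which we call the *length* of the instance. The *supply* of a vertex is

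$$
b_P(v)=\begin{cases}-1&\text{if $v$ is a peak on $P$,}\\ +1&\text{if $v$ is a valley on $P$ and $v\ne z_r$,}\\ 0&\text{otherwise.}\end{cases}
$$

The supplies sum to zero. We call $P$ *feasible* if some pipes can be declared *open* so that, at every vertex $v$, the number of open pipes leaving $v$ minus the number entering $v$ equals $b_P(v)$. The question is whether a feasible selection exists.

An instance is *planar* if its slopes and pipes, together with an extra edge $z_0z_r$, form a planar multigraph.

**Construction of $G$.** A *long arc* is a directed path of length $\ell+1$ with new internal vertices. A *long edge* is an undirected path of the same kind. Starting from the vertices of the instance, we build a mixed graph $G$ with unit weights.

1. For each slope $(p,v)$, add the arc $(p,v)$ and a long arc from $v$ to $p$.
2. For each pipe $(u,v)$, add a long arc from $u$ to $v$ and a long edge between $u$ and $v$.
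3. Add a long arc from $z_r$ to $z_0$, called the *closing arc*.

Each gadget in steps 1 and 2 is strongly connected and contributes an even number to every degree. Hence $G$ is strongly connected, and its only odd vertices are $z_0$ and $z_r$. Moreover, $G$ is simple, and it is planar if the instance is planar.

**Correctness.** We first relate tours to selections.

**Lemma 5.** *The graph $G$ has a tour of excess at most $\ell$ if and only if the instance has a feasible selection.*

*Proof.* In the underlying undirected graph, a $(z_0,z_r)$-path that enters a long arc or a long edge must traverse all of it, and so has length more than $\ell$. Thus the shortest $(z_0,z_r)$-paths are exactly the selections. By Lemma 4, it suffices to show that a selection $P$ is feasible if and only if some tour traverses the slopes of $P$ twice and all other links once.

Consider an integer vector with these multiplicities. Its only freedom lies in the directions of the undirected edges. It is balanced at the internal vertices of a long edge exactly when that long edge is traversed consistently from one end to the other. Assume this holds for all long edges, and call a pipe $(u,v)$ open if its long edge is traversed from $u$ to $v$.

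We compute the outflow minus the inflow at each vertex of the instance.

- The first traversal of each slope cancels with the corresponding long arc.
- A pipe that is not open contributes nothing. An open pipe $(u,v)$ contributes $+2$ at $u$ and $-2$ at $v$.
- The closing arc and the second traversals of the slopes of $P$ together contribute $+2$ at every peak of $P$, $-2$ at every valley of $P$ other than $z_r$, and $0$ elsewhere. That is, they contribute $-2b_P(v)$ at each vertex $v$.

Therefore the vector is balanced everywhere exactly when the open pipes witness the feasibility of $P$. ∎

**Planar Instances.** It remains to show that Route Selection is NP-hard on planar instances. We reduce from Planar Monotone Rectilinear 3-SAT, which was proved NP-complete by de Berg and Khosravi [3].

In that problem, each clause has at most three literals, which are either all positive or all negative. The formula comes with a drawing without crossings. The variables are disjoint segments on the horizontal axis. The positive clauses are horizontal segments above the axis, and the negative clauses are horizontal segments below it. Each clause is joined to its variables by vertical segments.

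Let $x_1,\dots,x_r$ be the variables from left to right, let $q\geq1$ be the number of clauses, and put $M=rq$. Stage $i$ has an *upper* and a *lower* route, each with $q$ peaks. For each positive clause containing $x_i$, we *reserve* a separate peak of the upper route, following the left-to-right order of the vertical segments at $x_i$. We do the same for the negative clauses on the lower route. The pipes are as follows.

1. For any two consecutive valleys of a route, add $M$ pipes in each direction between them.
2. For each unreserved peak, add a pipe to it from the valley on its left.
3. For each clause $C$, create a hub $h_C$ and add a pipe from $h_C$ to each peak reserved for $C$. Let $p_C$ be the leftmost of these peaks and $v_C$ the valley on its left. Add $|C|-1$ pipes from $v_C$ to $h_C$.

**Lemma 6.** *This instance is planar.*

*Proof.* In the given drawing, replace the segment of $x_i$ by the cycle formed by its two routes, with consecutive cycles touching at their common junction. Contract the segment of each clause $C$ to $h_C$. The vertical segments become the pipes leaving the hubs.

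Draw each pipe of step 1 inside its cycle, alongside the two slopes between its ends. Draw each pipe of step 2 parallel to a slope. The only pipe incident with $p_C$ is $(h_C,p_C)$, so the pipes from $v_C$ to $h_C$ can be drawn outside the cycle, alongside the path $v_Cp_Ch_C$. Finally, $z_0$ and $z_r$ lie on the outer face, so they can be joined. ∎

**Lemma 7.** *The formula is satisfiable if and only if the instance has a feasible selection.*

*Proof.* Identify selections with assignments by choosing the upper route of stage $i$ exactly when $x_i$ is false. A reserved peak then lies on the selection $P$ exactly when the corresponding literal is false.

Suppose that $P$ is feasible. Every peak is incident with exactly one pipe, which is open if and only if the peak lies on $P$. So the number of open pipes leaving $h_C$ is the number of false literals in $C$. The hub has supply zero and only $|C|-1$ entering pipes. Hence $C$ contains a true literal.

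Conversely, suppose that the assignment is satisfying. Open the pipe entering each of the $M$ peaks of $P$. At most $|C|-1$ open pipes now leave $h_C$, so we can open equally many pipes entering it. The condition then holds at all peaks and hubs, and exactly $M$ open pipes leave valleys.

Match these $M$ pipes arbitrarily with the $M$ valleys of supply $1$. The pipes of step 1 connect all valleys strongly. For each valley of supply $1$, choose a path of such pipes from it to the tail of its matched pipe; the path may be trivial. There are $M$ paths and every pipe of step 1 has $M$ copies, so the paths can use distinct pipes. Opening them satisfies the condition at all valleys. ∎

All constructions above take polynomial time. Lemmas 5, 6 and 7 therefore prove Theorem 1.

## 4 Hardness Above the Number of Links

To prove Theorem 2, we reduce from Multicolored Clique, which is W[1]-hard [5]. The input is a graph $H$ with a vertex partition $V^1,\dots,V^\kappa$, and the parameter is $\kappa$. The question is whether $H$ has a clique with one vertex in each part. We may assume that $\kappa\ge2$, that each part is independent, and that every two parts are joined by an edge. As in [5], we select both the vertices and the edges of the clique.

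**Construction.** We create one stage for each $i\in[\kappa]$ and one for each pair $\{i,j\}\subseteq[\kappa]$, in any order.

- Stage $i$ has a route $R_v$ of length $2\kappa$ for each $v\in V^i$. Its $\kappa-1$ internal valleys are named $v^j$, for $j\in[\kappa]\setminus\{i\}$.
- Stage $\{i,j\}$ has a route $R_e$ of length $4$ for each edge $e=uv$ with $u\in V^i$ and $v\in V^j$. Its two peaks are named $e^u$ and $e^v$. We add the pipes $(u^j,e^u)$ and $(v^i,e^v)$.

Call the remaining peaks and valleys, including the junctions, *plain*. We add a single hub $h$, a pipe from every plain valley to $h$, and a pipe from $h$ to every plain peak. The length of the instance is $\ell=2\kappa^2+4\binom{\kappa}{2}$.

**Lemma 8.** *The graph $H$ has a multicolored clique if and only if the instance has a feasible selection.*

*Proof.* Given a clique, select the routes of its vertices and edges. For each clique edge $e$, open the two pipes entering the peaks of $R_e$. Also open the pipe at every plain vertex with nonzero supply. The condition now holds at every vertex other than $h$. It holds at $h$ too, because both of its sides sum to zero over all vertices.

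Conversely, let $P$ be feasible and let $R_e$ be its route in stage $\{i,j\}$, where $e=uv$, $u\in V^i$ and $v\in V^j$. The peak $e^u$ has supply $-1$, so its only pipe $(u^j,e^u)$ is open. No pipe enters $u^j$, so $u^j$ has positive supply. This means that $R_u$ is selected. By symmetry, $R_v$ is selected as well. Hence the vertices selected in any two stages $i$ and $j$ are adjacent. ∎

Since $\ell$ depends only on $\kappa$, Lemmas 5 and 8 give a parameterized reduction. This proves Theorem 2.

## 5 Hardness of Variants

Small changes to the graph $G$ from Section 3 give three further results. A mixed graph is *Eulerian* if it has a tour of excess zero.

**Corollary 9.** *The following problems are strongly NP-hard on planar graphs.*

1. *Mixed Chinese Postman with exactly $k$ odd vertices, for each fixed even $k\ge2$.*
2. *Mixed Chinese Postman on graphs obtained from an Eulerian mixed graph by adding one arc.*
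3. *Windy Postman on undirected graphs with two odd vertices.*

*Proof.* For (1), attach a pendant edge of weight $1$ to each of $(k-2)/2$ distinct even vertices. Each such edge creates two odd vertices and increases the optimum by exactly $2$.

For (2), replace the closing arc by a single arc of weight $\ell+1$. This does not change the optimum. Without that arc the graph is Eulerian, since we may traverse the long edge of every pipe $(u,v)$ from $v$ to $u$.

For (3), replace every arc by an edge that costs $1$ in the direction of the arc, and whose reverse direction costs more than the whole budget. ∎

## 6 Approximation Scheme for Windy Postman

Fix an instance $G$ with vertex set $V$, with $m$ links and with $k$ odd vertices. We may assume that $1/\varepsilon$ is an integer. Let $d(u,v)$ be the minimum cost of a walk from $u$ to $v$ in $G$.

For a nonempty set $X\subseteq V$, let $\operatorname{diam}(X)=\max_{u,v\in X}d(u,v)$. Let $E(X)$ be the set of links with both ends in $X$, and $\delta(X)$ the set of links with exactly one end in $X$.

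**Definition 10.** A *boundary* of $X$ is a nonnegative integer vector $\sigma$, supported on the darts of $\delta(X)$, that covers $\delta(X)$. Its *size* $|\sigma|$ is the sum of its entries. A *filling* of $(X,\sigma)$ is a nonnegative integer vector $y$ on the darts of $G$ such that

- $y$ covers $E(X)$,
- $y+\sigma$ is balanced at every vertex of $X$, and
- $y$ is balanced at every vertex outside $X$.

We write $\mathrm{LP}(X,\sigma)$ for the minimum cost of a real vector $y\geq0$ that satisfies these three conditions.

A filling may use links outside $E(X)$. The fillings of $(V,0)$ are exactly the tours.

**Rounding.** The next lemma adapts the flow arguments of Edmonds and Johnson [4] and Win [13] to fillings. See also Frederickson [6] for approximation by parity correction.

**Lemma 11.** *If $\mathrm{LP}(X,\sigma)$ is finite, then in polynomial time we can find a filling of $(X,\sigma)$ of cost at most*

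$$
\min\Big\{\,2\,\mathrm{LP}(X,\sigma),\ \ \mathrm{LP}(X,\sigma)+\tfrac12\,(k+|\sigma|)\operatorname{diam}(X)\Big\}.
$$

*Proof.* Give each edge an arbitrary reference direction. For a link $e$, let $c_e^+$ be the cost of its forward dart and $c_e^-$ the cost of its backward dart, if it has one. The balance conditions depend only on the net flows $f_e$ along the links.

An arc requires $f_e\ge0$, and an arc in $E(X)$ requires $f_e\ge1$. The cheapest real vector with net flow $f_e$ on $e$ pays $c_e^+f_e$ if $f_e\ge0$, and $c_e^-|f_e|$ if $f_e<0$. The one exception is an edge of $E(X)$ with $|f_e|<1$, on which it pays

$$
\tfrac12(1+f_e)\,c_e^+ +\tfrac12(1-f_e)\,c_e^-.
$$

These costs are convex and piecewise linear. Their breakpoints are at $\pm1$ for links in $E(X)$ and at $0$ for the other links. So we can compute an optimal flow $f$ that is integer. It is realized by an integer vector of the same cost, except on the edges of $E(X)$ with $f_e=0$. We traverse each of these once in each direction, which doubles its cost. This gives the first bound.

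For the second bound, call $v\in X$ a *defect* if the number of links of $E(X)$ at $v$, plus the total of $\sigma$ on the darts at $v$, is odd. A defect is either an odd vertex of $G$ or an end of a link in $\delta(X)$. Hence there are at most $k+|\sigma|$ defects. As $\mathrm{LP}(X,\sigma)$ is finite, $\sigma$ enters and leaves $X$ equally often. So $|\sigma|$ is even, and therefore the number of defects is even.

Suppose first that there are no defects. Substitute $f_e=2g_e+1$ for $e\in E(X)$ and $f_e=2g_e$ for all other links. The resulting flow problem in $g$ has integer demands, because there are no defects. It also has integer bounds and breakpoints. An integer optimum $g$ gives an optimal $f$ that is odd on all of $E(X)$, and hence a filling of cost $\mathrm{LP}(X,\sigma)$.

In general, pair the defects arbitrarily. For each pair $\{u,v\}$, add a new edge $uv$ with dart costs $d(u,v)$ and $d(v,u)$. No defects remain. Each new edge can be covered by half a unit in each direction, so it raises the value of the relaxation by at most $\operatorname{diam}(X)$. Apply the previous paragraph, and replace every traversal of a new edge by a cheapest walk in $G$ with the same ends. This gives the second bound. ∎

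**The Algorithm.** Define the integers

$$
p_0=\max\{k,\,2/\varepsilon\},\qquad N=p_0^{\,(1/\varepsilon)^{80/\varepsilon}},\qquad B=17N/\varepsilon .
$$

A *state* is a pair $(X,\sigma)$ in which $X$ is nonempty and $\sigma$ is a boundary of $X$ of size at most $B$. The vector $\sigma$ determines $\delta(X)$. Since $G$ is connected, $\delta(X)$ determines $X$ up to complementation. So there are at most $2(2m+1)^B$ states, and we can list them by trying all multisets of at most $B$ darts.

We process the states in order of increasing $|X|$. For each state $(X,\sigma)$, we store the cheapest of the following candidates, if there is any.

1. The filling from Lemma 11.
2. The vector $y_1+y_2+\tau$, for any two states $(X_1,\sigma_1)$ and $(X_2,\sigma_2)$ with stored fillings $y_1$ and $y_2$ that *split* $(X,\sigma)$. This means that $X_1,X_2$ partition $X$, that each $\sigma_i$ agrees with $\sigma$ on $\delta(X_i)\cap\delta(X)$, and that $\sigma_1,\sigma_2$ have a common restriction $\tau$ to the links between $X_1$ and $X_2$.

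A candidate of the second kind is indeed a filling. It covers $E(X)$. At a vertex of $X_1$, both $y_1+\sigma_1$ and $y_2$ are balanced, and $\sigma_1$ coincides with $\sigma+\tau$ on the incident darts. The same argument applies to $X_2$. Outside $X$, all three summands are balanced.

The algorithm returns the filling stored for $(V,0)$.

**Analysis.** Fix an optimal tour $Q$. For a nonempty set $X$, we use the following notation.

- The vector $\sigma_X$ counts the traversals of $\delta(X)$ by $Q$, and $\operatorname{cr}(X)=|\sigma_X|$.
- The directed multigraph $D_X$ has vertex set $X$ and one arc for each traversal by $Q$ of a link in $E(X)$. Its total cost is $w(X)$.

The arcs of $D_X$ form a filling of $(X,\sigma_X)$, so $\mathrm{LP}(X,\sigma_X)\le w(X)$. If $\operatorname{cr}(X)\le B$, then a filling is stored for $(X,\sigma_X)$. Let $\operatorname{err}(X)$ be its cost minus $w(X)$. The two kinds of candidates give the following bounds.

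**Observation 12.** *Let $\operatorname{cr}(X)\le B$. Then:*

1. *$\operatorname{err}(X)\le w(X)$.*
2. *$\operatorname{err}(X)\le\frac12(k+\operatorname{cr}(X))\operatorname{diam}(X)$.*
3. *If nonempty sets $X_1,X_2$ partition $X$ and $\operatorname{cr}(X_1),\operatorname{cr}(X_2)\le B$, then $\operatorname{err}(X)\le\operatorname{err}(X_1)+\operatorname{err}(X_2)$.*

We will cut $X$ along the levels of a function $h\colon X\to\mathbb R$. An arc $(u,v)$ of $D_X$ *climbs over* a number $\rho$ if $h(u)\le\rho<h(v)$. Let $\operatorname{up}(\rho)$ be the number of arcs that climb over $\rho$, and set $\operatorname{up}(\pm\infty)=0$.

**Lemma 13.** *Let $-\infty\le\rho_1<\rho_2\le\infty$, and suppose that $Z=\{v\in X:\rho_1<h(v)\le\rho_2\}$ is nonempty. Then*

$$
\operatorname{cr}(Z)\le\operatorname{cr}(X)+2\operatorname{up}(\rho_1)+2\operatorname{up}(\rho_2).
$$

*Proof.* An *excursion* is a part of $Q$ that starts with a traversal leaving $Z$ and ends with the next traversal entering $Z$. There are $\operatorname{cr}(Z)/2$ excursions, and no two of them share a traversal. At most $\operatorname{cr}(X)/2$ of them leave $X$.

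Consider an excursion that stays in $X$, and let $v$ be its second vertex. If $h(v)>\rho_2$, then its first traversal climbs over $\rho_2$. Otherwise $h(v)\le\rho_1$, and the excursion must climb over $\rho_1$ to return to $Z$. So there are at most $\operatorname{up}(\rho_1)+\operatorname{up}(\rho_2)$ such excursions. ∎

For $p\ge p_0$, define

$$
\eta(p)=\varepsilon\left(\frac{\ln p}{\ln p_0}\right)^{\varepsilon/80}.
$$

This function is increasing, with $\eta(p_0)=\varepsilon$ and $\eta(N)=1$. The next lemma shows that it bounds the relative error.

**Lemma 14.** *Let $X\subseteq V$ be nonempty, and let $p$ be an integer with $p_0\le p\le B$ and $k+\operatorname{cr}(X)\le p$. Then $\operatorname{err}(X)\le\eta(p)\,w(X)$.*

*Proof.* We use induction on $|X|$. If $p\ge N$, the claim follows from Observation 12(1). So assume that $p<N$.

Suppose that $D_X$ is not strongly connected. Then $X$ has a partition into nonempty sets $X_1,X_2$ such that no arc of $D_X$ goes from $X_1$ to $X_2$. Set $h=0$ on $X_1$ and $h=1$ on $X_2$, so that $\operatorname{up}(0)=0$. Lemma 13 gives $\operatorname{cr}(X_i)\le\operatorname{cr}(X)$ for $i=1,2$. By Observation 12(3) and induction,

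$$
\operatorname{err}(X)\le\eta(p)\big(w(X_1)+w(X_2)\big)\le\eta(p)\,w(X).
$$

Now suppose that $D_X$ is strongly connected. Let $\Delta$ be the largest distance in $D_X$, measured by dart costs, and note that $\Delta\ge\operatorname{diam}(X)$. If $\Delta\le\varepsilon w(X)/p$, then Observation 12(2) gives $\operatorname{err}(X)\le\varepsilon w(X)\le\eta(p)w(X)$. This covers the case $|X|=1$. From now on, assume that

$$
\Delta>\varepsilon\,w(X)/p. \tag{1}
$$

*Choosing the levels.* Pick a vertex $u$ from which some vertex is at distance $\Delta$ in $D_X$. Let $h(v)$ be the distance from $u$ to $v$ in $D_X$. Then $\operatorname{up}$ is a step function, and $\operatorname{up}(\rho)\ge1$ for all $\rho\in[0,\Delta)$.

Along any arc, $h$ increases by at most the cost of that arc. Hence, for every finite union of intervals $R\subseteq[0,\Delta)$,

$$
\int_R\operatorname{up}(\rho)\,d\rho\ \le\ \text{the total cost of the arcs that climb over some }\rho\in R. \tag{2}
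$$

In particular, the integral over $[0,\Delta)$ is at most $w(X)$. So the levels with $\operatorname{up}(\rho)>2p/\varepsilon$ have measure at most $\varepsilon w(X)/(2p)$, which is less than $\Delta/2$ by (1).

At the remaining levels, $1\le\operatorname{up}(\rho)\le2p/\varepsilon\le p^2$. These values fall into at most $1+2\log_2p\le5\ln p$ ranges $[\lambda,2\lambda)$, where $\lambda$ is a power of two. Thus there is an integer $\lambda$ with $1\le\lambda\le2p/\varepsilon$ for which

$$
R=\{\rho\in[0,\Delta):\lambda\le\operatorname{up}(\rho)<2\lambda\}
$$

has measure at least $\Delta/(10\ln p)$.

*Cutting.* Put two vertices of $X$ in the same class if they have the same set $\{\rho\in R:\rho<h(v)\}$. Let $Y_1,\dots,Y_j$ be the classes in order of increasing $h$. We have $j\ge2$, because any $\rho\in R$ separates $u$ from a vertex at distance $\Delta$.

Consecutive classes are separated by a level in $R$. So every class $Y_i$, and every union $Y_1\cup\dots\cup Y_i$, is a set $Z$ as in Lemma 13 with $\rho_1,\rho_2\in R\cup\{\pm\infty\}$. Each of these sets satisfies

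$$
k+\operatorname{cr}(Z)\le p':=p+8\lambda,\qquad\text{where } p'\le p+16p/\varepsilon\le B.
$$

Applying Observation 12(3) repeatedly, and then the induction hypothesis with $p'$, we obtain

$$
\operatorname{err}(X)\le\sum_{i=1}^j\operatorname{err}(Y_i)\le\eta(p')\sum_{i=1}^j w(Y_i). \tag{3}
$$

*Accounting.* Put $\gamma=\varepsilon\lambda/(10p\ln p)$. An arc that climbs over a level in $R$ joins two different classes. By (2) and (1), these arcs have total cost at least $\lambda\Delta/(10\ln p)\ge\gamma\,w(X)$. Therefore

$$
\sum_{i=1}^j w(Y_i)\le(1-\gamma)\,w(X)\le e^{-\gamma}\,w(X). \tag{4}
$$

On the other hand, $\ln p'\le\ln p+8\lambda/p$, and so

$$
\frac{\eta(p')}{\eta(p)}\le\left(1+\frac{8\lambda}{p\ln p}\right)^{\varepsilon/80}\le e^{\gamma}. \tag{5}
$$

Combining (3), (4) and (5) gives $\operatorname{err}(X)\le\eta(p)\,w(X)$. ∎

**Proof of Theorem 3.** Apply Lemma 14 with $X=V$ and $p=p_0$. Here $\operatorname{cr}(V)=0$, and $w(V)$ is the cost of an optimal tour. So the filling stored for $(V,0)$ is a tour of cost at most $(1+\varepsilon)\,w(V)$.

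For each state, the algorithm calls Lemma 11 once and examines all pairs of states. The total running time is $|I|^{O(B)}$, and $B$ is a computable function of $k$ and $\varepsilon$. ∎
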